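\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Tensor categories of dimension $p^2$ and $p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{exam}{Example}
\newcommand{\C}{{\cal C}}
\newcommand{\B}{{\cal B}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\St}{{\rm St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\maketitle
\begin{abstract}
Let $p$ be an odd prime. We classify the non-semisimple pivotal tensor categories of Frobenius--Perron dimension $p^2$ and the non-semisimple ribbon categories of dimension $p^3$ over $\CC$. The former are the representation categories of Taft algebras, and the latter are those of the small quantum groups $u_q(sl_2)$. No fibre functor is assumed. The proofs use a class equation for finite tensor categories and the action of the modular group on the classes of projective objects.
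\end{abstract}

\tableofcontents

\section{introduction}
By a theorem of Zhu \cite{zh}, a complex Hopf algebra of prime dimension $p$ is a group algebra. Non-semisimple examples begin in the next two powers of $p$. In dimension $p^2$ they are the Taft algebras \cite{ng}, and in dimension $p^3$, for $p$ odd, the ribbon ones are the small quantum groups $u_q(sl_2)$ \cite{ga}.

The same classification problems arise for finite tensor categories \cite{eo}, and in particular for quasi-Hopf algebras. The Hopf-algebraic proofs do not apply there, because they use group-like elements of both the algebra and its dual. Categories of dimension $p$ and $pq$ were treated only recently \cite{prime,pq}. In dimension $p^2$ the answer was known for semisimple categories \cite{eno} and for pointed ones \cite{eg}.

Here we solve the problem for pivotal categories of dimension $p^2$ and for ribbon categories of dimension $p^3$, with $p$ odd.

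A symmetry of traces of commuting functors gives a class equation for every integral finite tensor category (section 3). In prime power dimension it determines the eigenvalues of the fusion matrices modulo $p$ (section 4). It follows that a non-semisimple pivotal category of dimension $p^2$ comes from a Taft algebra (section 5).

For a modular category we use the action of $SL_2(\Z)$ on the classes of projective objects (section 6). In dimension $p^3$ an inequality between Gauss sums forces the Weil representation to appear (section 7). From it we recover the two-dimensional object, and with it the small quantum group (section 8).

One case of dimension $p^2$ is not settled here: a category without non-trivial invertible objects whose double dual functor is not isomorphic to the identity. In dimension $p^3$ we consider only ribbon categories.

\section{finite tensor categories}
The ground field is $\CC$, and $p$ is an odd prime. Let $\C$ be a finite tensor category \cite{egno,eo} with simple objects $X_0=\one,X_1,\dots,X_{r-1}$ and projective covers $P_i$. We write $|X|$ for the Frobenius--Perron dimension of an object. The {\em dimension} of $\C$ is
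$$n=\sum_i|X_i||P_i|.$$
The category is {\em integral} if all $|X_i|$ are integers, and {\em pointed} if all $X_i$ are invertible. Denote by $K$ the Grothendieck ring and by $J\subset K$ the ideal spanned by the classes of projective objects.

\begin{prop}
If $n$ is an odd integer, then $\C$ is integral.
\end{prop}
Proof:

Let $\sigma$ be an automorphism of $\CC$. The absolute value of $\sigma|X|$ is at most $|X|$, and $\sigma n=n$. So equality holds for all $X_i$ and $P_i$. The number $\varepsilon(X_i)=\sigma|X_i|/|X_i|$ is then constant on blocks, and equals $\varepsilon(X_i)\varepsilon(X_j)$ on the composition factors of $X_i\otimes X_j$. Since $|X^*|=|X|$, it takes the values $\pm1$. If this grading were non-trivial, the dimension of its trivial component would be $n/2$, which is not an algebraic integer.

\medskip
From now on $\C$ is integral. The {\em regular object} $R=\bigoplus P_i^{\oplus|X_i|}$ is self-dual, and in $K$ we have
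$$xR=Rx=|x|R,\qquad R=\sum_i|P_i|X_i.$$
Thus multiplication by $R$ has rank one and trace $n$.

The socle of $P_0$ is invertible, and $\C$ is {\em unimodular} if it is $\one$. We say that $\C$ has {\em trivial double dual} if $X\mapsto X^{**}$ is isomorphic to the identity as a linear functor. Pivotal categories and braided categories have this property. We shall use the following facts from \cite{egno,eo}.
\begin{enumerate}
\item[(a)] The dimension of a proper tensor subcategory is a proper divisor of $n$. A surjective tensor functor between categories of equal dimension is an equivalence.
\item[(b)] $\Ext^1(\one,\one)=0$, and $\C$ is semisimple if and only if $\one$ is projective.
\item[(c)] If $\C$ is unimodular with trivial double dual, the socle of $P_i$ is $X_i$.
\item[(d)] If $\C$ is non-semisimple with trivial double dual, its Cartan matrix is degenerate, that is, $J_\Q\ne K_\Q$. For Hopf algebras this is due to Lorenz \cite{lo}.
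\end{enumerate}

\section{traces of functors}
Let $A$ be a finite-dimensional algebra. We identify right exact endofunctors of $A$-mod with bimodules, and consider only those which preserve projective modules.

The {\em trace} $h(F)$ of such a functor is the quotient of $\bigoplus_P\Hom(P,FP)$, with $P$ projective, by the relations
$$[F(g)f]=[fg],\qquad f:P\to FQ,\quad g:Q\to P.$$
For a bimodule $X$ it is $X/[A,X]$. The class of a morphism defined on a free module is the sum of its diagonal entries.

A morphism of functors $\tau:GF\to FG$ defines an operator $[f]\mapsto[\tau\circ G(f)]$ on $h(F)$. We denote its trace by $\Tr(G|h(F))$. If $F$ is exact, it has a left adjoint $F^L$. The adjunction turns $\tau$ into a morphism $F^LG\to GF^L$, so $F^L$ acts on $h(G)$.

The next statement is a version of the symmetry of secondary traces \cite{bn,cp}. We give a direct proof, since $A$ need not be smooth.

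\begin{prop}\label{sym}
If $F$ is exact and $G$ is a projective bimodule, then
$$\Tr(G|h(F))=\Tr(F^L|h(G)).$$
\end{prop}
Proof:

After adding to $G$ a summand on which $\tau$ is zero, we may assume that $G=A\otimes V\otimes A$. Let $X$ be the bimodule of $F$. Then $\tau$ is a bimodule map $A\otimes V\otimes X\to X\otimes V\otimes A$. Choose bases $v_s$ of $V$ and $a_j$ of $A$, and define a map of right modules
$$t:X\to X\otimes A,\qquad t(\xi)=\sum_s(1\otimes v_s^*\otimes1)\,\tau(1\otimes v_s\otimes\xi).$$
The bimodule of $F^L$ is $X^L=\Hom_{A^{op}}(X,A)$. Choose $\xi_k\in X$ and $\xi^k\in X^L$ with $\xi=\sum\xi_k\xi^k(\xi)$. Writing $t(a_j\xi_k)=\sum\eta\otimes b$, we show that both traces equal
\begin{equation}\label{common}
\sum_{j,k}\sum a_j^*\bigl(b\,\xi^k(\eta)\bigr).
\end{equation}

The operator $G$ sends the class of $\xi\in X$ to the class of
$$\Theta(\xi)=\sum_j(1\otimes a_j^*)\,t(a_j\xi).$$
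We have $\Theta(a\xi)=\Theta(\xi a)$. So $\Theta$ vanishes on $[A,X]$, and its traces on $h(F)$ and on $X$ coincide. The trace on $X$ is $\sum_{k,l}a_l^*\bigl(\xi^k(\Theta(\xi_ka_l))\bigr)$, which is (\ref{common}).

The operator $F^L$ sends the class of $w\in G$ to the class of $\sum_k(\xi^k\otimes1)\tau(w\otimes\xi_k)$. The space $h(G)$ is identified with $V\otimes A$ by $a\otimes v\otimes b\mapsto v\otimes ba$. The trace in the basis $v_s\otimes a_j$ is again (\ref{common}).

\medskip
We obtain an analogue of the class equation for semisimple Hopf algebras \cite{zh}. A congruence of a similar kind is used in \cite{pq}.

\begin{prop}\label{class}
There is a faithful right $K_\CC$-module of dimension $n$ on which the trace of every $x\in K$ is an integer divisible by $n$.
\end{prop}
Proof:

Write $\C=A$-mod. The functors $Y\otimes-$ and $-\otimes X$ are exact, preserve projectives, and commute by associativity. So $Y$ acts on $h(-\otimes X)$ and $X$ acts on $h(Y\otimes-)$. Both actions respect tensor products. They are also additive on exact sequences. Indeed, such a sequence splits after tensoring with a projective object, and the class of a triangular morphism is the sum of the classes of its diagonal blocks. Hence both actions factor through $K$.

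Put $H=h(R\otimes-)$. The functor $R\otimes-$ is exact and takes projective values. So its bimodule $G$ satisfies
$${\rm Tor}_1^{A\otimes A^{op}}(G,S\otimes S')={\rm Tor}_1^A(S',G\otimes_AS)=0$$
for all simple modules $S,S'$, and is projective. For an indecomposable projective bimodule $Ae\otimes e'A$, the dimension of $h$ and the trace on the Grothendieck group both equal $\dim e'Ae$. Therefore $\dim H=\Tr(R|K)=n$.

An epimorphism $R\to\one$ gives surjections of $K$-modules
$$H\to h(id)\to K_0(\mbox{projectives})\otimes\CC.$$
The last module is dual to the regular one, so $H$ is faithful.

The left adjoint of $-\otimes X$ is the tensor product with a dual $X'$ of $X$. By Proposition \ref{sym},
$$\Tr(X'|H)=\Tr(R|h(-\otimes X)).$$
This is a multiple of $n$, because $R/n$ is an idempotent of $K_\Q$.

\section{categories of prime power dimension}
In this section $n$ is a power of $p$. Let $O$ be a valuation ring of $\overline\Q$ whose maximal ideal $\mathfrak p$ contains $p$.

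\begin{prop}\label{local}
All eigenvalues of $x\in K$ are congruent to $|x|$ modulo $\mathfrak p$. If $\C$ is non-semisimple with trivial double dual, then $p$ divides every $|P_i|$.
\end{prop}
Proof:

The eigenvalues can be computed on the module of Proposition \ref{class}, and $|x|$ is one of them. Suppose that they lie in more than one residue class. Then some element of $O[x]$ acts as the projector onto the generalized eigenspaces of one class. Its trace is an integer strictly between $0$ and $n$ which belongs to $nO$. This is impossible.

Under the second hypothesis $K_\Q/J_\Q\ne0$, by (d). So $0$ is an eigenvalue of $P_i$.

\medskip
Let $E$ be a subquotient of the left module $K_\Q$. The {\em defect} of an object $X$ on $E$ is
$$a_E(X)=\frac{|X|\dim E-\Tr(X|E)}{p}.$$
It is additive in $X$ and in $E$. By Proposition \ref{local} it is a non-negative integer.

\begin{prop}\label{kernel}
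We have $a_E(X)=0$ if and only if $X$ acts on $E$ as the scalar $|X|$. These objects form a tensor subcategory $\C_E$.
\end{prop}
Proof:

The matrix of multiplication by $X/|X|$ is non-negative, with positive left and right fixed vectors $|\cdot|$ and $R$. So its powers are bounded. If $a_E(X)=0$, it is unipotent on $E$, hence equal to the identity. Thus $\C_E$ is closed under subquotients, extensions and tensor products.

The positive fixed vectors also show that the relation ``$Y$ is a composition factor of $X^{\otimes m}\otimes Z$ for some $m\ge0$'' is symmetric in the simple objects $Y,Z$. If $X$ is simple and $X'$ is either of its duals, then $\one$ is a composition factor of $X\otimes X'$. Hence $X'$ is a composition factor of a power of $X$.

\medskip
For $E=K_\Q$ we get $a_E(X_i)\ge1$ for all $i\ne0$, and
\begin{equation}\label{sum}
\sum_{i\ne0}|P_i|\,a_E(X_i)=a_E(R)=\frac np(r-1).
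\end{equation}

\begin{exam}\label{exprime}{\rm
Let $n=p$. Then $r>1$ by (b), and (\ref{sum}) gives $|P_i|=1$ for $i\ne0$. So these objects are invertible and projective, and $\C$ is semisimple and pointed. This recovers the theorem of \cite{prime}.
}\end{exam}

\section{dimension $p^2$. Taft algebras}
Let $q$ be a primitive $p$-th root of unity. The {\em Taft algebra} is the Hopf algebra generated by $g$ and $x$, with
$$g^p=1,\quad x^p=0,\quad gx=qxg,\quad\Delta g=g\otimes g,\quad\Delta x=x\otimes1+g\otimes x.$$
Its representation category is pointed and is not unimodular.

We use two known results. A non-semisimple pointed category with $p$ simple objects comes either from a Hopf algebra or from one of the quasi-Hopf algebras $A(q)$ of dimension $p^3$ \cite{eg}. A non-semisimple Hopf algebra of dimension $p^2$ is a Taft algebra \cite{ng}.

\begin{prop}\label{taft}
Let $\C$ be a non-semisimple finite tensor category of dimension $p^2$. Suppose that $\C$ has trivial double dual (for example, is pivotal), or that it has a non-trivial invertible object. Then $\C$ is tensor equivalent to the representation category of a Taft algebra.
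\end{prop}
Proof:

Suppose first that there is a non-trivial invertible object. By (a), there is a group $G$ of order $p$ consisting of invertible objects. It acts freely on the simple objects by right multiplication. Indeed, if $Xg=X$ with $g\ne\one$, then $0$ is an eigenvalue of $X$. Then $p$ divides $|X|$, which gives $n>p^2$.

Let $E\subset K_\Q$ be the span of the orbit sums. It is a left submodule containing $R$. A simple object outside $G$ does not act on $E$ as a scalar, and
$$\sum_{X_i\notin G}|P_i|\,a_E(X_i)=a_E(R)=p(\dim E-1).$$
The sum has $p(\dim E-1)$ terms, so $|P_i|=1$ in each of them. An invertible projective object would make $\C$ semisimple. Hence the sum is empty, and $\C$ is pointed with $p$ simple objects. The two quoted results finish this case.

Suppose now that $\C$ has trivial double dual and no non-trivial invertible objects. In particular it is unimodular. By Proposition \ref{local} we have $|P_i|\ge p$. So (\ref{sum}) gives
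$$|P_i|=p,\qquad a_{K_\Q}(X_i)=1\qquad(i\ne0).$$
Write $K_\Q=\Q R\oplus K'$, where $K'$ is the kernel of $|\cdot|$, and let $E$ be a composition factor of $K'$. Since $R$ acts on $E$ by zero, $\C_E$ is a proper subcategory. By Example \ref{exprime} it cannot have dimension $p$, so it is trivial. Thus every such $E$ contributes at least $1$ to $a_{K_\Q}(X_1)$, and $K'$ is a simple module.

Now (d) gives $J_\Q=\Q R$. Therefore $P_1=R/p$ in $K$, and $X_1$ occurs in $P_1$ exactly once. By (c) we get $P_1=X_1$. Then $|X_1||P_1|=p^2$ and $n>p^2$, a contradiction.

\begin{exam}\label{exbraid}{\rm
A braided category of dimension $p^2$ is semisimple, and hence pointed \cite{eno}. If its braiding is non-degenerate, it is unimodular \cite{egno}, so it does not come from a Taft algebra. Otherwise its transparent objects form a non-trivial symmetric category of odd dimension. By Deligne's theorem \cite{de} this is the representation category of a $p$-group. Our category is then a $\Z/p$-equivariantization of a category of dimension $p$, so it is semisimple.

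The same argument shows that the braiding of a non-semisimple braided category of dimension $p^3$ is non-degenerate.
}\end{exam}

\section{modular group}
A {\em modular category} is a finite ribbon category with non-degenerate braiding. It need not be semisimple. Let $\B$ be an integral modular category of dimension $n$, with braiding $c$, twist $\theta$ and categorical dimension $d$.

The twist acts on $X_i$ by a root of unity $\theta_i$ \cite{et}. Let $N$ be the least common multiple of the orders of the $\theta_i$. A loop labelled by $Y$ around $X_i$ acts by a scalar $\chi_i(Y)$. This defines a character $\chi_i$ of $K$, and $\chi_0=d$. Both $\theta_i$ and $\chi_i$ depend only on the block of $X_i$. The form $\langle P,Q\rangle=\dim\Hom(P,Q)$ is symmetric on projective objects and descends to a non-degenerate form on $J_\CC$.

Put
$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
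The action of the modular group on the classes of projective objects is due to Cohen and Westreich \cite{cw} and to Gainutdinov and Runkel \cite{gr}. The use of rotations to obtain Galois symmetry follows \cite{ns,sz}, where the category is semisimple.

\begin{prop}\label{torus}
There are a projective representation of $SL_2(\Z)$ on $J_\CC$ and ring homomorphisms $W_v:K\to\End(J_\CC)$, indexed by the primitive vectors $v\in\Z^2$, with the following properties.
\begin{enumerate}
\item $\gamma W_v(x)\gamma^{-1}=W_{\gamma v}(x)$ and $W_{-v}(x)=W_v(x^*)$.
\item $TP_i=\theta_iP_i$, $\ W_{(1,0)}(x)P_i=\chi_i(x)P_i$ and $W_{(0,1)}(x)P_i=xP_i$.
\item Let $m>0$ be divisible by $N$. In a basis of $J$, the matrix $W_{(1,0)}(x)$ has entries in the field of $mN$-th roots of unity, and
$$W_{(a,m)}(x)=\sigma_aW_{(1,0)}(x),$$
where $\sigma_a$ raises these roots to the $a$-th power.
\end{enumerate}
\end{prop}
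Proof:

We use the topological field theory of \cite{dg}. It is a symmetric monoidal functor, with the usual scalar anomaly, on cobordisms containing $\B$-labelled ribbon graphs. Each component without incoming boundary is required to contain a projective edge. The space of a connected surface is spanned by such graphs in any one connected manifold which it bounds. The space of a sphere with a point labelled $U$ is $\Hom(U,\one)^*$.

It follows that the space $V$ of the torus is spanned by closures, in the solid torus, of endomorphisms of projective objects. The group $SL_2(\Z)$ acts projectively on $V$. Let $W_{(a,m)}(X)$ insert a curve labelled $X$ and framed by the torus, which goes $a$ times around the meridian and $m$ times along the core. Property 1 holds on $V$.

Gluing two solid tori into $S^2\times S^1$ defines a pairing on $V$. Its radical is stable under mapping classes and under the $W_v$, since they can be moved from one argument to the other. By the description of the space of the sphere, the pairing of the closures of $f\in\End(P)$ and $g\in\End(Q)$ is the trace of $u\mapsto fug$ on $\Hom(Q,P)$. So the quotient by the radical is $J_\CC$. The closure of $f$ maps to $\sum\lambda P_\lambda$, where $P_\lambda$ are the generalized eigenspaces of $f$. This gives property 2. Every $W_v$ is conjugate to $W_{(0,1)}$, so it is a ring homomorphism.

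For $m>0$ the same formula gives
$$\langle Q,W_{(a,m)}(X)P\rangle=\Tr\bigl(\delta^a\,|\,\Hom(Q,X^{\otimes m}\otimes P)\bigr).$$
Here $\delta$ rotates the $m$ strands about the strand $P$ through $1/m$ of a turn. Since $\delta^m=\theta_{X^{\otimes m}\otimes P}(1\otimes\theta_P^{-1})$, the eigenvalues of $\delta$ are $mN$-th roots of unity. If $N$ divides $m$, then $a$ is prime to $mN$, and $W_{(a,m)}=\sigma_aW_{(1,m)}$. Finally, $ST^{-m}S^{-1}$ sends $(1,0)$ to $(1,m)$ and acts trivially on $J_\CC$. Hence $W_{(1,m)}=W_{(1,0)}$.

\medskip
The operators $\Pi_v=W_v(R)/n$ are projectors of rank one, because $\Pi_{(0,1)}x=|x|R/n$. If $\chi_i(R)\ne0$, the identity of $X_i$ factors through a projective object, so $X_i$ is projective. Hence there is exactly one such simple object, the {\em Steinberg object} $\St$ (compare \cite{gr}). We have $\Pi_{(1,0)}x=\langle\St,x\rangle\St$.

Normalize the operators so that $T\,\St=\St$ and $S^2\St=\St$. The {\em Gauss sums} of $\B$ are
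$$\mu(k)=\frac{|T^kR|}{n}=\sum_i\frac{|X_i||P_i|}{n}\Bigl(\frac{\theta_i}{\theta_\St}\Bigr)^k.$$

\begin{prop}\label{stein}
For a suitable choice of the sign of $S$ the following statements hold.
\begin{enumerate}
\item $S\,\St=R/\sqrt n$ and $\langle\St,Sx\rangle=|x|/\sqrt n$.
\item The projector $\Pi_v$ depends only on the class of $v$ in $\mathbb P^1(\Z/N)$.
\item $\mu(a^2k)=\mu(k)$ for $a$ prime to $N$, and $\mu(1)=\epsilon|\St|/\sqrt n$ for some root of unity $\epsilon$.
\item If $X_i$ is projective, then $\chi_i(J)\ne0$.
\end{enumerate}
\end{prop}
Proof:

1. Conjugation by $S$ interchanges $\Pi_{(1,0)}$ and $\Pi_{(0,1)}$. So $S\,\St=\alpha R$ and $SR=\alpha^{-1}\St$ for some $\alpha$. The equality $\Pi_{(1,0)}S=S\Pi_{(0,1)}$ gives $\langle\St,Sx\rangle=|x|/\alpha n$. Taking $x=\St$ we get $\alpha^2=1/n$.

2. The matrix $\Pi_{(1,0)}$ is rational. By Proposition \ref{torus} it is fixed by every $\gamma$ whose lower left entry is divisible by $N$.

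3. We have $\Tr(\Pi_{(1,0)}\Pi_{(0,1)}\Pi_{(k,1)})=|\St|^2\mu(k)/n$. Conjugation by a matrix congruent to ${\rm diag}(a,a^{-1})$ modulo $N$ replaces $k$ by $a^2k$.

Next, $S^4=1$ and $(ST)^3=\epsilon S^2$ for some scalar $\epsilon$. Taking determinants shows that $\epsilon$ is a root of unity. Now apply both sides of $TSTST=\epsilon S$ to $\St$ and pair with $\St$.

4. Up to a non-zero factor, $\langle\St,SX_i\rangle=|X_i|/\sqrt n$ is the invariant of a Hopf link labelled by $\St$ and $X_i$. This invariant is a multiple of $\chi_i(\St)$ or of $\chi_i(\St^*)$, according to the orientation.

\section{dimension $p^3$. Gauss sums}
In this section $\B$ is a non-semisimple modular category of dimension $p^3$, and $p\ge5$. By Proposition \ref{local} all $|P_i|$ are divisible by $p$.

\begin{prop}\label{gauss}
We have $|\St|=p$ and $N=p$. The eigenvalue $\omega$ of $T$ on $P_0$ is a primitive $p$-th root of unity, and the eigenvalues of $T$ are $\omega^{j^2}$, $j\in\F_p$. The eigenvalue $1$ occurs only on $\St$. For $j\ne0$, the component of $R$ with eigenvalue $\omega^{j^2}$ has dimension $2p^2$.
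\end{prop}
Proof:

Write $|\St|=ps$. Let $\mathbb E$ denote the average over the simple objects with weights $|X_i||P_i|/p^3$. The weight of $\St$ is $s^2/p$. Write $\theta_i/\theta_\St=\alpha_i\beta_i$, where the order of $\alpha_i$ is a power of $p$ and the order of $\beta_i$ is prime to $p$. Then
$$\mathbb E(\alpha\beta)=\mu(1)=\epsilon s/\sqrt p.$$
Let $\Z_p^\times$ act on cyclotomic numbers, fixing the roots of unity of order prime to $p$. By Proposition \ref{stein} the squares fix $\mu(1)$, and hence they fix $\epsilon$. Since $p\ge5$, the order of $\epsilon$ is prime to $p$. So $\Z_p^\times$ acts on $\mu(1)$ by the Legendre symbol.

Now average $\alpha$ over the squares in $\Z_p^\times$. The result is $0$ if $\alpha$ has order at least $p^2$. If $\alpha$ has order $p$, the result is $(-1+\eta g)/(p-1)$, where $g$ is a fixed quadratic Gauss sum and $\eta=\pm1$. Separating the two characters of $\Z_p^\times$, we obtain
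$$\mathbb E(\beta;\ \alpha=1)=\frac{\mathbb E(\beta;\ {\rm ord}\,\alpha=p)}{p-1},\qquad
\mu(1)=\frac{g}{p-1}\,\mathbb E(\eta\beta;\ {\rm ord}\,\alpha=p).$$
The second equality gives
$$s\,\frac{p-1}{p}\le1-\frac{s^2}{p}.$$
Hence $s=1$ and equality holds. So $\alpha_i$ has order $p$ for every $X_i\ne\St$, and $\eta_i\beta_i$ is constant on these objects.

The first equality now reads $\mathbb E(\beta;\ {\rm ord}\,\alpha=p)=(p-1)/p$. So $\beta_i=1$ for all $i$, and $\eta_i$ is constant. By invariance under the squares, each of the $(p-1)/2$ possible values of $\alpha_i$ has weight $2/p$. Since $\theta_0=1$, we get $N=p$.

\medskip
Let $\B_j=\B_{-j}$ be the sum of the blocks on which $T=\omega^{j^2}$, and let $R_j$ be the component of $R$ in $\B_j$. The unit object lies in $\B_1$. Put $e_0=\St$ and $e_j=R_j/2p$ for $j\ne0$. Then
$$T^kR=p\sum_{j\in\F_p}\omega^{kj^2}e_j,\qquad\langle e_j,e_j\rangle=\frac12\quad(j\ne0).$$

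\begin{prop}\label{weights}
For every object $Y$ there are non-negative integers $y_j(Y)=y_{-j}(Y)$, $j\in\F_p$, additive in $Y$, such that
$$Ye_l=\sum_jy_j(Y)\,e_{l+j},\qquad|Y|=\sum_jy_j(Y),\qquad d(Y)=\sum_jy_j(Y)\,\omega^{2j}.$$
If $Y$ is projective, then $y_j(Y)=|Y|/p$ for all $j$. The only simple projective object is $\St$.
\end{prop}
Proof:

Let $U$ be the span of the $e_j$, which is also the span of the vectors $T^kR$. The vector $T^kR$ spans the image of $\Pi_{(k,1)}$. So for $k\ne0$ in $\F_p$, the vector $ST^kR$ is a multiple of $T^{-1/k}R$. Pairing with $\St$ shows that the factor is $\sqrt p\,\mu(k)$. The Fourier transform acts on these vectors and on $R$ in the same way. Hence
\begin{equation}\label{fourier}
Se_j=\frac1{\sqrt p}\sum_l\omega^{2jl}e_l.
\end{equation}
In particular $S^2=1$ on $U$, and $U$ is irreducible of dimension $(p+1)/2$.

Let $J'$ be the smallest subspace which contains $\St$ and is stable under all $W_v(x)$. It contains $R$, so it is stable under $SL_2(\Z)$ and contains $U$. We claim that $S^2=-1$ on $J'/U$.

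By Proposition \ref{torus}, a matrix congruent to $1$ modulo $p^2$ commutes with all $W_{(1,0)}(x)$. Such matrices form a normal subgroup, so they commute with all $W_v(x)$. They preserve the line of $\St$, and therefore act on $J'$ by scalars. The kernel of $SL_2(\Z/p^2)\to SL_2(\F_p)$ is generated by the conjugates of $T^p$. So $J'$ is a projective representation of $SL_2(\F_p)$.

This group is perfect and has trivial Schur multiplier, so the representation lifts to a linear one. The lift of $T$ is our operator $T$, because $T^p=1$ and $\det(T|U)=1$. On $J'/U$ its eigenvalues are of the form $\omega^{j^2}$ with $j\ne0$. By the character table of $SL_2(\F_p)$, every constituent of $J'/U$ has dimension $(p-1)/2$. The central element acts with opposite signs in dimensions $(p-1)/2$ and $(p+1)/2$. This proves the claim.

Let $z\in K_\CC$ be the primitive idempotent with $d(z)=1$. Since $z^*=z$, the non-zero vector $W_{(1,0)}(z)e_1\in J'$ is fixed by $S^2$. So it lies in $U$, and it equals $e_1$. Thus $\chi_i=d$ throughout $\B_1$.

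Let $\gamma$ be congruent to ${\rm diag}(a,a^{-1})$ modulo $p$. It sends $T^kR$ to a multiple of $T^{a^2k}R$. The factor is independent of $k$, because $\gamma$ commutes with $\Pi_{(1,0)}$. So $\gamma e_1$ is a multiple of $e_{1/a}$. By Proposition \ref{torus}, conjugation by $\gamma$ applies a Galois automorphism to $W_{(1,0)}(x)$. Hence, for every $l\ne0$, all simple objects of $\B_l$ have one character $\psi_l$, which is Galois conjugate to $d$. Put $\psi_0=|\cdot|$, the character of $\St$.

Since $\B$ is not semisimple, $d$ vanishes on $J$. So $\psi_l(J)=0$ for $l\ne0$. By Proposition \ref{stein}, these $\B_l$ contain no simple projective objects.

Now define
$$y_j(Y)=\frac1p\sum_l\psi_l(Y)\,\omega^{2jl}.$$
Multiplication by $Y$ is $SW_{(1,0)}(Y)S^{-1}$, so all the stated formulas follow from (\ref{fourier}). We have $y_j(Y)=\langle e_j,Y\,\St\rangle$. For $j=0$ this is a non-negative integer. For $j\ne0$ it is the dimension of the $\B_j$-component of $Y\otimes\St$, divided by $2p$. So $2y_j(Y)$ is a non-negative integer. As $py_j(Y)$ is an algebraic integer, $y_j(Y)$ is an integer.

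\section{dimension $p^3$. small quantum group}
In this section $p$ is again any odd prime.

\begin{prop}\label{two}
A non-semisimple modular category $\B$ of dimension $p^3$ contains a self-dual simple object $X$ with
$$|X|=2,\qquad d(X)=\zeta+\zeta^{-1},\qquad\theta_X^p=1,$$
where $\zeta$ is a primitive $p$-th root of unity. The object $X\otimes X$ is the direct sum of $\one$ and a simple object.
\end{prop}
Proof:

There are no non-trivial invertible objects. Indeed, the double braiding with an invertible object of order $p$ would give a non-trivial $\Z/p$-grading. Its trivial component would be non-semisimple and braided of dimension $p^2$, contrary to Example \ref{exbraid}.

The last assertion follows from the others. Since $d(X)\ne0$, we have $X\otimes X=\one\oplus X'$, where $|X'|=3$ and $\one$ is neither a subobject nor a quotient of $X'$. As $\one$ is the only object of dimension $1$, the object $X'$ is simple.

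Let $p=3$. A simple non-projective object $X_i\ne\one$ satisfies
$$2|X_i|^2\le|X_i||P_i|\le27-|\St|^2-|P_0|\le15.$$
So $|X_i|=2$, $|P_i|=6$, and there is at most one such object. By (b) there is one, $X$, and it lies in the block of $\one$. Hence $X$ is self-dual and $\theta_X=1$. Its projective cover has class $2X+2\cdot\one$, so $d(X)=-1$.

Let $p\ge5$ and $l\ne0$. Proposition \ref{weights} and (c) give
$$\sum_{X_i\in\B_l}|P_i|\,y_j(X_i)=y_j(R_l)=2p,\qquad2y_j(X_i)\le y_j(P_i)=|P_i|/p.$$
Hence $|P_i|=2p$, and the functions $y(X_i)$, for $X_i\in\B_l$, are the indicator functions of a partition of $\F_p$. It follows that $e_l$ is the sum of the simple objects of $\B_l$, and that each of their projective covers has class $2e_l$. So for every simple object $X$,
\begin{equation}\label{count}
\sum_{Y\in\B_l\ {\rm simple}}[X^*\otimes Y:\one]=\langle XP_0,e_l\rangle=y_{l-1}(X)+y_{l+1}(X).
\end{equation}
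The same formula holds with $\one$ replaced by any simple object of $\B_1$.

Take $l=1$ and $X\in\B_1$. The left side of (\ref{count}) is positive, so the support of $y(X)$ contains $0$ or $2$. The support of $y(\one)$ is $\{0\}$. Hence $\B_1$ has exactly one other simple object $M$. Its support is $\F_p^\times$, and $d(M)=-1$.

Now take a simple $X\in\B_2$ and $l\ne0,\pm2$. Suppose that the number (\ref{count}) is $1$. Then for some $Y\in\B_l$, the $\B_1$-component of $X^*\otimes Y$ contains $\one$ once and $M$ at most once. So $\one$ is a subobject or a quotient of $X^*\otimes Y$. This forces $X\simeq Y$, which is false. Therefore $y_{l-1}(X)=y_{l+1}(X)$ for all $l\ne\pm2$, the case $l=0$ being trivial. So the support of $y(X)$ is $\{\pm1\}$, its complement, or $\F_p$.

If $\B_2$ has two simple objects, the one with support $\{\pm1\}$ has all the required properties. It remains to exclude the case where $\B_2$ has a single simple object $X$, which is then self-dual.

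By (\ref{count}) the $\B_1$-component of $M\otimes M$ is $\one$. So $\Ext^1(M,M)=0$, and we have exact sequences
$$0\to\Omega\to P_0\to\one\to0,\qquad0\to\one\to\Omega\to M\oplus M\to0.$$
Tensoring them with $Y\in\B_l$ shows that the components of $M\otimes Y$ outside $\B_l$ are projective. The coefficient of $e_2$ in $Me_2$ is $1$. Thus, in the quotient of $\B$ by the morphisms factoring through projective objects, $M\otimes M\simeq\one$ and there is an isomorphism $\phi:M\otimes X\to X$. This quotient is a ribbon category. From $\theta_M=1$ and $d(M)=-1$ we get $c_{M,M}=-1$ and $c_{X,M}c_{M,X}=1$ in it.

Let $b:X\otimes X\to\one$ be the duality pairing. Consider the two isomorphisms
$$\phi_1=\phi\otimes1,\qquad\phi_2=(1\otimes\phi)(c_{M,X}\otimes1)$$
from $M\otimes X\otimes X$ to $X\otimes X$. The space $\Hom(M\otimes X\otimes X,\one)$ is a line, so $b\phi_2=\lambda b\phi_1$ for some $\lambda\ne0$. The morphism $bc_{X,X}$ is a multiple of $b$, and naturality gives
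$$c_{X,X}\phi_1=\phi_2(1\otimes c_{X,X}),\qquad c_{X,X}\phi_2=\phi_1(1\otimes c_{X,X}).$$
Hence $\lambda^2=1$.

On the other hand, write $\phi_i\phi_j$ for $\phi_i(1_M\otimes\phi_j)$. Then $\phi_1\phi_2=-\phi_2\phi_1$, because $c_{M,M}=-1$. Also $\phi_1\phi_1=\phi_2\phi_2$, because $\phi(1_M\otimes\phi)$ is induced by an isomorphism $M\otimes M\to\one$. So
$$b\phi_1\phi_1=b\phi_2\phi_2=\lambda b\phi_1\phi_2=-\lambda b\phi_2\phi_1=-\lambda^2b\phi_1\phi_1.$$
This gives $\lambda^2=-1$, a contradiction.

\medskip
Let $q$ be a primitive $p$-th root of unity, and let ${\cal R}_q$ be the category of finite-dimensional type 1 modules over Lusztig's quantum group for $SL_2$. Its tilting modules form the additive idempotent completion of the Temperley--Lieb category with loop value $-q-q^{-1}$. The bounded homotopy category of tilting modules is $D^b({\cal R}_q)$. A square root $A$ of $q$ defines a braiding. On the square of the two-dimensional module it is $A+A^{-1}u$, where $u$ is the cup-cap morphism.

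The Frobenius pullbacks form a transparent subcategory of ${\cal R}_q$. For $A^p=1$ it is ${\rm Rep}\,SL_2$ with its usual symmetry. The corresponding de-equivariantization is ${\rm Rep}\,u_q(sl_2)$ \cite{ag}, a modular category of dimension $p^3$. Replacing $A$ by $-A$ changes the sign of the braiding between modules with odd weights.

\begin{prop}\label{small}
Every non-semisimple finite ribbon category of dimension $p^3$ is braided equivalent to ${\rm Rep}\,u_q(sl_2)$ for exactly one primitive $p$-th root of unity $q$.
\end{prop}
Proof:

By Example \ref{exbraid} such a category $\B$ is modular. Take $X$ as in Proposition \ref{two}, and choose a cup and a cap for its self-duality. The loop value is $\pm d(X)$, and $\End(X\otimes X)$ is spanned by $1$ and $u$. Naturality of the braiding with respect to the cap gives
$$c_{X,X}=A+A^{-1}u,\qquad-A^2-A^{-2}=\pm(\zeta+\zeta^{-1}).$$
The square of the braiding acts on $\one\subset X\otimes X$ by $A^{-6}=\theta_X^{-2}$, which has odd order. So $q=A^2$ is a primitive $p$-th root of unity.

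We obtain a braided functor $\Phi$ from tilting modules to $\B$. It preserves dimensions, since $|X|=2$. It extends to a monoidal functor $D^b({\cal R}_q)\to D^b(\B)$. Let $L$ be the simple tilting module of dimension $p$. For every module $Y$ the product $Y\otimes L$ is tilting, so $\Phi(Y)\otimes\Phi(L)$ is concentrated in degree zero. Since $\Phi(L)\ne0$, the same holds for $\Phi(Y)$. Thus $\Phi$ is an exact braided functor ${\cal R}_q\to\B$.

The image of $\Phi$ is not pointed. By (a) and Examples \ref{exprime} and \ref{exbraid}, $\Phi$ is surjective. So it sends Frobenius pullbacks to transparent objects, that is, to multiples of $\one$. For the two-dimensional pullback, the braiding on the square of its image therefore has the eigenvalue $1$ with multiplicity $3$. This shows that $A^p=1$.

Hence $\Phi$ restricts to a symmetric fibre functor on ${\rm Rep}\,SL_2$, and it factors through the de-equivariantization. The resulting braided functor ${\rm Rep}\,u_q(sl_2)\to\B$ is surjective, so it is an equivalence by (a). The root $q$ is recovered as the square of the eigenvalue of $c_{X,X}$ on the three-dimensional summand of $X\otimes X$.

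\end{document}
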